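\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharper Johnson Type Bounds on\\ Constant Dimension Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Johnson type bound II of Xia and Fu reduces the estimation of
$A_q[n,2\delta,l]$, the largest size of a constant dimension code, to
that of a partial spread. Its strongest known form combines the rounding
of Kiermaier and Kurz with refinements of the Drake-Freeman bound. In
this paper, we improve on that form. Let $r$ be the remainder of $n-l$
modulo $\delta$. The known bounds allow a partial spread to exceed
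Beutelspacher's construction by $q^r/2-O(\delta q)$ codewords. We lower
this to $q^r/2-\Omega(q^{r/2})$ for $\delta\ge 2r$, and to
$q^r/2-q^{(1-\varepsilon)r}$ when $q^r$ and $\delta/r$ are large. This
gives a Johnson type bound III. For $r=0$ we derive a Johnson type bound
IV, which is strictly better than the Kiermaier-Kurz bound whenever a
divisibility condition for Steiner structures fails. For example, the
upper bound on $A_2[10,6,4]$ drops from $4977$ to $4961$.
\end{abstract}

{\bf keywords:}\quad Constant dimension codes, Johnson bounds, partial
spreads, Steiner structures, divisible codes, Fourier transform.

\section{Introduction}

Let $q$ be a prime power and let $W$ be a vector space of dimension $n$
over $\mathbb{F}_q$. We write $\gb{n}{l}$ for the number of
$l$-dimensional subspaces of $W$, and $[j]=(q^j-1)/(q-1)$. An
$(n,M,\ge 2\delta,l)_q$ \emph{constant dimension code} is a set of $M$
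subspaces of $W$ of dimension $l$, any two of which meet in dimension at
most $l-\delta$. The largest possible $M$ is denoted by
$A_q[n,2\delta,l]$. Koetter and Kschischang \cite{kk} introduced these
codes for error correction in random network coding. The case $\delta=1$
is trivial, and orthogonal complements exchange $l$ and $n-l$, so we
always assume $2\le\delta\le l\le n/2$. We put
$$m=n-l,\qquad r=m\bmod\delta,\qquad
B_k=\prod_{i=\delta}^{k}\frac{[m+i]}{[i]}\quad(\delta-1\le k\le l),$$
where $0\le r<\delta$ and $B_{\delta-1}=1$.

\begin{Proposition}\label{p-wxs}
{\rm\cite{wxs}\quad (Wang-Xing-Safavi-Naini bound)}
$$A_q[m+k,2\delta,k]\le B_k\qquad(\delta\le k\le l).$$
\end{Proposition}

Xia and Fu \cite{xf} showed that the codes of size $B_l$ are exactly the
Steiner structures $S[l-\delta+1,l,n]_q$. Such a structure can exist only
if $B_\delta,\ldots,B_l$ are all integers. Keevash, Sah and Sawhney
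\cite{kss} proved that these \emph{divisibility conditions} are
sufficient when $n$ is large in terms of $q$ and $l$. Xia and Fu also
obtained the following recursion, whose iteration is their Johnson type
bound II.

\begin{Proposition}\label{p-xf}
{\rm\cite[Th.3]{xf}}
$$A_q[n,2\delta,l]\le
\left\lfloor\frac{[n]}{[l]}A_q[n-1,2\delta,l-1]\right\rfloor.$$
\end{Proposition}

Both the rounding and the initial value of this recursion have since been
improved. Call an integer \emph{$k$-admissible} if it is a linear
combination of the numbers $q^i[k-i]$, $0\le i<k$, with nonnegative
integer coefficients.

\begin{Proposition}\label{p-kik}
{\rm\cite{kik}\quad (Kiermaier-Kurz bound)}
If $a$ is an integer with $A_q[m+k-1,2\delta,k-1]\le a$, then
$A_q[m+k,2\delta,k]$ is at most the largest integer $M$ for which
$[m+k]a-[k]M$ is $k$-admissible. Moreover, every integer greater than
$(k-1)q^k-[k]$ is $k$-admissible.
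\end{Proposition}

Let $J_k(a)$ be the bound on $A_q[n,2\delta,l]$ obtained from
$A_q[m+k,2\delta,k]\le a$ by $l-k$ applications of Proposition
\ref{p-kik}. For $i\le l$ the number $[m+i]-q^m[i]=[i]+q^i[m-i]$ is
$i$-admissible. So raising the input of one application by $1$ raises its
output by at least $q^m$, and
\begin{equation}\label{mono}
J_k(a+1)\ge J_k(a)+q^{m(l-k)}.
\end{equation}

The recursion starts from $(m+\delta,M,\ge2\delta,\delta)_q$ codes, which
are called \emph{partial spreads}. Write
$$A_q[m+\delta,2\delta,\delta]=L+E,\qquad
L=\frac{q^{m+\delta}-q^{r+\delta}}{q^\delta-1}+1.$$
Beutelspacher's construction \cite{b} gives $E\ge0$, and $E=0$ if $r=0$.
Put
$$c_y=q^r-1-(\delta-y)(q-1).$$
In this notation the best general bounds on $E$ read as follows.

\begin{Proposition}\label{p-ps}
{\rm\cite{ns}, \cite[Th.2.9, Th.2.10]{k17}, \cite[Cor.7]{hkk}}
Let $r\ge1$. Then $E\le\max\{c_1,0\}$. If $c_1\ge0$ and
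$\max\{r,2\}\le y\le\delta$, then $E\le\lceil x_y\rceil-1$, where $x_y$
is the smaller root of $2x=c_y+(x^2+x)/q^y$.
\end{Proposition}

The case $c_1\le 0$ is the theorem of N\u{a}stase and Sissokho \cite{ns},
and the case $y=\delta$ is the bound of Drake and Freeman \cite{df}. Let
$E_0$ be the best bound on $E$ in Proposition \ref{p-ps}, with $E_0=0$
for $r=0$. Since $x_y\ge c_y/2$, for $r\ge1$ we have
\begin{equation}\label{old}
E_0\ge\min\{c_1,\;c_r/2-1\}\ge q^r/2-\delta q.
\end{equation}
To our knowledge, $J_\delta(L+E_0)$ is the best general upper bound on
$A_q[n,2\delta,l]$; see the survey \cite{ks}. The further improvements
known to us are sporadic. They come from 21 series of partial spreads
\cite{k17,hkk} and from the values $A_2[6,4,3]=77$ and $A_2[8,6,4]=257$.

In this paper, we derive two sharper bounds, numbered III and IV to
continue the list of \cite{xf}. Bound III concerns $1\le r\le\delta/2$.
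By (\ref{old}), the known results save at most $\delta q$ from $q^r/2$,
whereas we save an amount exponential in $r$. For fixed $q$ and large
$\delta$, this beats $J_\delta(L+E_0)$ for about half of all residues
$r$. Bound IV concerns $r=0$. It beats $J_\delta(L+E_0)$ for every such
parameter set that violates a divisibility condition.

\section{Partial Spreads and Hole Functions}

In this section we attach to a partial spread a function with a divisible
Fourier transform. Then we record the identities for this transform on
which bound III rests.

Fix a nontrivial additive character $\psi$ of $\mathbb{F}_q$. For a
function $f$ on a finite $\mathbb{F}_q$-space $V$, and $\xi$ in the dual
space $V^*$, let $\hat f(\xi)=\sum_{x}f(x)\psi(\xi(x))$. If $\one_X$ is
the indicator function of a subspace $X$, then $\hat\one_X(\xi)$ equals
$|X|$ when $\xi$ vanishes on $X$, and $0$ otherwise.

\begin{Definition}
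Let $\Delta$ and $d$ be positive integers. A \emph{hole function} with
parameters $(\Delta,d,h)$ is a function $f$ on a finite
$\mathbb{F}_q$-space $V$, invariant under nonzero scalars, such that
$f(0)=-d$, $f(x)\in\{0,1\}$ for $x\ne0$, and $g=\hat f/\Delta$ is integer
valued with $g(0)=h$.
\end{Definition}

Hole functions are a reformulation of the projective divisible codes of
\cite{hkk}. The next lemma is the hyperplane descent of \cite{ns,k17} in
this language.

\begin{Lemma}\label{l-desc}
If $1\le d\le E$, $y\le\delta$ and $d<q^y$, then there is a hole function
with parameters $(q^y,d,h)$ and $h\le c_y-d$.
\end{Lemma}
\begin{proof}
For $y=\delta$, take a partial spread $\mathcal{C}$ of size $L+d$ in
$\mathbb{F}_q^{m+\delta}$ and let
$$f=1+(L-1)\one_{\{0\}}-\sum_{X\in\mathcal{C}}\one_X .$$
Since $q^\delta$ divides $L-1$, the transform of each term is divisible
by $q^\delta$. Also $f(0)=-d$ and $\hat f(0)=q^\delta(q^r-1-d)$, as
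required.

Now let $f$ have parameters $(\Delta,d,h)$, where $\Delta>d$ is a power
of $q$. From $h\Delta=\sum_xf(x)\ge-d$ we get $g(0)\ge0$. The mean of $g$
is $-d/\Delta<0$, so $g(\xi)\le-1$ for some $\xi\ne0$. The transform of
the restriction of $f$ to $\ker\xi$ takes the values
$q^{-1}\sum_{a\in\mathbb{F}_q}\hat f(\eta+a\xi)$, $\eta\in V^*$. Hence
this restriction has parameters $(\Delta/q,d,h')$ with
$h'=h+(q-1)g(\xi)\le h-(q-1)$. The lemma follows by downward induction
on $y$.
\end{proof}

Let $f$ be a hole function with parameters $(\Delta,d,h)$. Give each
element of $V^*$ the mass $\Delta/|V|$. We write $\mu$ for this measure,
$\int\phi$ for the corresponding weighted sum, and
$$(\phi_1*\phi_2)(\zeta)=\int\phi_1(\xi)\phi_2(\zeta-\xi)\,d\mu(\xi),
\qquad \check\phi(x)=\int\phi(\xi)\psi(-\xi(x))\,d\mu(\xi).$$
Then $\check g=f$, $\check1=\Delta\one_{\{0\}}$, and
$\phi\mapsto\check\phi$ turns convolutions into products. For real even
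functions, $\check\phi$ is real and Parseval's identity reads
$\sum_x\check\phi_1(x)\check\phi_2(x)=\Delta\int\phi_1\phi_2$. Since
$f^2=f+(d^2+d)\one_{\{0\}}$, we obtain
\begin{equation}\label{conv}
g*g=g+\kappa,\qquad\mbox{where }\kappa=\frac{d(d+1)}{\Delta}.
\end{equation}
The function $g$ is even, $\int g=-d$, and $\int g^2=(g*g)(0)=h+\kappa$.
Split $g=P-N$ with $P=\max\{g,0\}$ and $N=\max\{-g,0\}$, and put
$p=\int P$. Then $\int N=p+d$ and
\begin{equation}\label{gamma}
\gamma:=h-d+\kappa=\int g(g+1)=p+\int P^2+\int N(N-1).
\end{equation}
As $g$ is integer valued, the three terms on the right are nonnegative
and $p\le\gamma/2$. The second bound of Proposition \ref{p-ps} is
essentially the inequality $\gamma\ge0$.

\section{Johnson Type Bound III}

In this section, we show that $\gamma$ must be large when $\kappa$ is
small. We first prove an explicit estimate of order $\sqrt d$. Then we
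raise the exponent towards $1$ by an iteration. Inserting these results
in the recursion gives the Johnson type bound III.

The first estimate uses a positivity argument analogous to the Krein
conditions for strongly regular graphs. Separating the positive and
negative spectrum in an identity like (\ref{conv}) is also a tool of
spectral graph theory; see \cite{jmtz}.

\begin{Theorem}\label{t-cubic}
Let $1\le d\le E$, $y\le\delta$ and $3d<q^y$. Put $\kappa=d(d+1)/q^y$ and
$\Gamma=c_y-2d+\kappa$. Then $\Gamma\ge0$ and
\begin{equation}\label{cubic}
d(1-\kappa)\le2\Gamma+
\frac{\max\{\Gamma-3+3\kappa,\,0\}^2}{4(1-3d/q^y)}.
\end{equation}
\end{Theorem}
\begin{proof}
Take $f$ from Lemma \ref{l-desc}, so that $\Delta=q^y$ and
$0\le\gamma\le\Gamma$. Let $u=\check P$, $v=\check N$ and
$p_2=\int P^2$. Then $v=u-f$, $|u|\le u(0)=p$ and $v(0)=p+d$. Since
$N\ge0$,
$$\sum_xv(x)^3=\Delta\int(N*N)N\ge0.$$
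At every $x\ne0$ we have $f\in\{0,1\}$, and therefore
$$v^3=u^3-3u^2f+3uf-f\le pu^2+3uf-f.$$
By Parseval's identity and $Pg=P^2$,
$$\sum_{x\ne0}u^2=\Delta p_2-p^2,\qquad \sum_{x\ne0}uf=\Delta p_2+pd,
\qquad\sum_{x\ne0}f=\Delta h+d.$$
It follows that
$$0\le(p+d)^3+p(\Delta p_2-p^2)+3(\Delta p_2+pd)-\Delta h-d,$$
that is,
$$h\le(p+3)p_2+3p^2d/\Delta+\kappa(3p+d-1).$$
By (\ref{gamma}), $h=\gamma+d-\kappa$ and $p_2\le\gamma-p$. Hence
$$d(1-\kappa)\le2\gamma+p(\gamma-3+3\kappa)-p^2(1-3d/\Delta).$$
Replacing $\gamma$ by $\Gamma$ and maximizing over $p\ge0$ gives
(\ref{cubic}).
\end{proof}

\begin{Corollary}\label{c-sqrt}
If $1\le r\le\delta/2$, then $E=0$ or
\begin{equation}\label{sqrt}
2E+\sqrt{3E}<c_{2r}+\frac{13}{4}=q^r+\frac94-(\delta-2r)(q-1).
\end{equation}
\end{Corollary}
\begin{proof}
Use Theorem \ref{t-cubic} with $y=2r$. For $d=\lceil q^r/2\rceil$ we have
$3d<q^{2r}$, $\kappa<1$ and $\Gamma\le\kappa-1<0$. So $E\le(q^r-1)/2$.
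Now let $d=E\ge1$. Then $\kappa<1/4$ and
$3d/q^y=3\kappa/(d+1)<3/(4d+4)$. With $w=\max\{\Gamma-9/4,0\}$,
inequality (\ref{cubic}) gives
$$3d<8\Gamma+w^2+\frac{3w^2}{4d+1}.$$
If $(\Gamma+3)^2\le3d$, then $w^2\le 3d$, and the right side is at most
$8\Gamma+w^2+9/4\le(\Gamma+3)^2\le3d$, a contradiction. Hence
$\sqrt{3d}<\Gamma+3<c_{2r}-2d+13/4$.
\end{proof}

Next we treat the case where $\delta/r$ is large. Let
$S=\{\xi:g(\xi)<0\}$ and $T=\{\xi:g(\xi)>0\}$. We say that $f$ has
\emph{property $(\sigma,D,R)$} if there are sets
$X\subseteq S\subseteq Y\subseteq V^*$ with
$$\mu(X)\ge\sigma,\qquad\mu(Y)\le R,\qquad N*\one_Y\ge D\ \mbox{ on }X.$$
The following lemma increases $D$ when $p$ is much smaller than $\sigma$.
Its proof controls the new set $Y$ by counting paths, as in the
Balog-Szemer\'edi-Gowers theorem \cite{g}.

\begin{Lemma}\label{l-grow}
Let $f$ be a hole function with property $(\sigma,D,R)$, where
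$\sigma\ge1$, $R\ge20$ and $D\ge1/R$. Suppose that $|g|\le R$,
$\int g^2\le R$, $\kappa\le R^{-3}/2$ and $p\le p_0$, where
$0<p_0\le R$. Then $f$ has property
$$\left(\frac{\sigma}{3},\ \frac{\sigma D}{80p_0},\ R^{33}\right).$$
\end{Lemma}
\begin{proof}
Note that $\mu(S),\mu(T)\le R$. Put $\rho=\one_S*N$ and
$D_1=\sigma D/(20p_0)$, so that $D_1\ge R^{-3}$. Define
$$Y_1=S\cup\{\one_S*\one_S\ge R^{-11}\},\qquad
Y'=S\cup\{\one_{Y_1}*\one_Y\ge R^{-17}\}.$$
By Markov's inequality, $\mu(Y_1)\le R+R^{13}\le R^{14}$ and
$\mu(Y')\le R+R^{32}\le R^{33}$.

We run a random experiment in four steps, each of which may end in
failure. All densities are taken with respect to $\mu$ or its powers, and
count only outcomes that have not yet failed.

\emph{Step 1.} Choose $\xi\in X$ uniformly. Then choose $\eta$ with
density $N(\eta)\one_Y(\xi-\eta)/(N*\one_Y)(\xi)$, and put
$\zeta=\xi-\eta$. The density of $(\xi,\eta)$ is at most
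$\one_S(\xi)N(\eta)/(\sigma D)\le R^2$, and that of $\zeta$ is at most
$\rho(\zeta)\one_Y(\zeta)/(\sigma D)$. Fail if $\rho(\zeta)<R^{-3}$. This
has probability at most $R^{-3}\mu(Y)/(\sigma D)\le1/R$.

\emph{Step 2.} If $\zeta\in T$, put $\tau=\zeta$. If $\zeta\notin T$,
then (\ref{conv}), written as $N*N+P*P=2P*N+g+\kappa$, gives
$$\rho(\zeta)\le(N*N)(\zeta)\le2(P*N)(\zeta)+\kappa,$$
so $(P*N)(\zeta)\ge\rho(\zeta)/4$. In this case choose $\tau$ with
density $P(\tau)N(\zeta-\tau)/(P*N)(\zeta)$. We have $\one_T\le P$ and
$\rho\le N*\one_Y$, and $N$ is even. So, adding the two cases, the
density of $\tau$ is at most
$$\frac{\one_T(\tau)\rho(\tau)+4P(\tau)(N*\one_Y)(\tau)}{\sigma D}
\le\frac{5P(\tau)(N*\one_Y)(\tau)}{\sigma D}.$$
Fail if $(N*\one_Y)(\tau)<D_1$. This has probability at most
$5pD_1/(\sigma D)\le1/4$.

\emph{Step 3.} Fail if $\xi-\tau\notin Y_1$. The outcomes with
$\zeta\in T$ have $\xi-\tau=\eta\in S$. They do not fail here, and they
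contribute at most $R^2$ to the density of $(\xi,\tau)$. For the outcomes
with $\zeta\notin T$, the density of $(\xi,\eta,\tau)$ is at most
$R^2\cdot4R^5\le R^8$, and it vanishes unless $\eta\in S$ and
$\xi-\tau-\eta\in S$. So they contribute at most
$R^8(\one_S*\one_S)(\xi-\tau)$ to the density of $(\xi,\tau)$. Since
$(\xi,\tau)\in S\times T$, this step fails with probability at most
$R^8R^{-11}R^2=1/R$. Also, the whole density of $(\xi,\tau)$ is at most
$R^2+R^9\le R^{10}$.

\emph{Step 4.} Choose $\xi'$ with density
\begin{equation}\label{last}
\frac{N(\xi')\one_Y(\tau-\xi')}{(N*\one_Y)(\tau)}\le
\frac{N(\xi')}{D_1}\le R^4,
\end{equation}
and fail if $\xi-\xi'\notin Y'$. The density of $(\xi,\tau,\xi')$ is at
most $R^{14}\one_{Y_1}(\xi-\tau)\one_Y(\tau-\xi')$. Hence that of
$(\xi,\xi')\in S\times S$ is at most
$R^{14}(\one_{Y_1}*\one_Y)(\xi-\xi')$. This step fails with probability
at most $R^{14}R^{-17}R^2=1/R$.

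The experiment succeeds with probability at least $3/4-3/R\ge1/2$. Let
$X'$ be the set of $\xi\in X$ for which the conditional probability of
success is at least $1/4$. Then $\mu(X')\ge\mu(X)/3$. By (\ref{last}),
this conditional probability is at most $(N*\one_{Y'})(\xi)/D_1$.
Therefore $N*\one_{Y'}\ge D_1/4$ on $X'$, and the sets $X',Y'$ give the
required property.
\end{proof}

\begin{Theorem}\label{t-eps}
For every $\varepsilon\in(0,1)$ there is a constant $C$, depending only
on $\varepsilon$, such that if $q^r\ge C$ and $\delta\ge Cr$, then
$$E\le\frac{q^r}{2}-q^{(1-\varepsilon)r}.$$
\end{Theorem}
\begin{proof}
Put $U=q^r$ and $j=\lceil6/\varepsilon\rceil$. Choose
$C\ge6\cdot33^j+3$ with $C^{\varepsilon/2}\ge80\cdot3^j$. Suppose that
the conclusion is false, and let $d=\lceil U/2-U^{1-\varepsilon}\rceil$.
Then $1\le d\le\min\{E,U/2\}$. Take $f$ from Lemma \ref{l-desc} with
$y=\delta$. We have $h\le U-1-d$ and
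$$\kappa\le U^{2-C}\le\tfrac12(4U)^{-3\cdot33^j}.$$
Hence $\int g^2=h+\kappa\le U$ and
$|g|\le\Delta^{-1}\sum_x|f(x)|=h+2d/\Delta\le U$. Moreover
$\gamma\le U-2d\le2U^{1-\varepsilon}$, so $p\le p_0:=U^{1-\varepsilon}$.
Since $\one_S\ge N-N(N-1)/2$, equation (\ref{gamma}) gives
$\mu(S)\ge d-\gamma/2\ge U/3$.

For $\xi\in S$, (\ref{conv}) gives $2(P*N)(\xi)\ge-g(\xi)-\kappa\ge1/2$.
As $P\le U\one_T$, the sets $X=S$ and $Y=S\cup T$ show that $f$ has
property $(U/3,\,1/(4U),\,4U)$. Now apply Lemma \ref{l-grow} $j$ times.
In application number $i$, where $1\le i\le j$, we have
$\sigma=U/3^i\ge1$ and $R=(4U)^{33^{i-1}}$, and $D$ is multiplied by
$$\frac{U^\varepsilon}{80\cdot3^i}\ge U^{\varepsilon/2}.$$
Thus the hypotheses of the lemma hold each time. At the end, for some set
$Y$, we have $N*\one_Y\ge U^3/(4U)>U$ on a nonempty set. This contradicts
$N*\one_Y\le\int N\le\int g^2\le U$.
\end{proof}

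Feeding these estimates into Proposition \ref{p-kik} gives our first
bound for general $l$.

\begin{Corollary}\label{c-III}
{\rm (Johnson type bound III for constant dimension codes)}\\
Let $1\le r\le\delta/2$. Then
$$A_q[n,2\delta,l]\le J_\delta(L+E_1)$$
for each of the following choices of $E_1$:
\begin{enumerate}
\item[\rm(i)] $E_1=d-1$, where $d\ge1$ violates {\rm(\ref{cubic})} for
some $y\le\delta$ with $3d<q^y$;
\item[\rm(ii)] the largest integer $E_1\ge1$ with
$2E_1+\sqrt{3E_1}<c_{2r}+13/4$, or $E_1=0$ if there is none;
\item[\rm(iii)] $E_1=\lfloor q^r/2-q^{(1-\varepsilon)r}\rfloor$, under
the hypotheses of Theorem {\rm\ref{t-eps}}.
\end{enumerate}
\end{Corollary}

We now compare bound III with $J_\delta(L+E_0)$. By (\ref{mono}), if
$E_1<E_0$ then the gain is at least $(E_0-E_1)q^{m(l-\delta)}$. Suppose
that
\begin{equation}\label{range}
\sqrt{3E_0}\ge r(q-1)+6.
\end{equation}
Then $2E_0\ge c_r-2$. Indeed, this is clear if $E_0=\lceil x_y\rceil-1$,
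and if $E_0=c_1$ then (\ref{range}) gives $c_1\ge r(q-1)\ge c_r-c_1$.
Since $c_{2r}=c_r+r(q-1)$, we get $2E_0+\sqrt{3E_0}\ge c_{2r}+4$. Hence
$E_1<E_0$ in (ii).

By (\ref{old}), for fixed $q$ and large $\delta$, condition (\ref{range})
holds whenever $\log_q\delta+3\le r\le\delta/2$. So bound III is strictly
better for all these residues and all $l$. In case (iii), (\ref{old})
gives $E_0-E_1\ge q^{(1-\varepsilon)r}-\delta q$.

The following table illustrates (i) with $y=\delta$ and $d=14,494,28$,
respectively. The previous bound in the last row belongs to one of the
21 sporadic series, and the other two come from Proposition \ref{p-ps}.
\begin{center}
\begin{tabular}{lrrr}
\hline
 & bound II & previous bound & bound III\\
\hline
$A_2[25,20,10]$ & $2^{15}+32$ & $2^{15}+15$ & $2^{15}+14$\\
$A_2[50,40,20]$ & $2^{30}+1024$ & $2^{30}+511$ & $2^{30}+494$\\
$A_4[15,12,6]$ & $4^9+64$ & $4^9+30$ & $4^9+28$\\
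\hline
\end{tabular}
\end{center}

\begin{Remark}
{\em No such estimate of $\gamma$ holds when $\Delta$ is only about
$d^2$. Let $Q$ be a power of $q$. On $\mathbb{F}_Q^4\setminus\{0\}$ let
$f$ be the indicator function of an elliptic quadric, and put $f(0)=1-Q$.
The quadric has $Q^2+1$ points and meets every plane in $1$ or $Q+1$
points. Hence $f$ is a hole function with parameters $(Q^2,Q-1,Q-1)$, and
$\gamma=1-1/Q$.}
\end{Remark}

\section{Johnson Type Bound IV}

In this section, we assume that $r=0$. Then the initial value
$L=B_\delta$ of the recursion is exact, so any gain must come from a
later step. We extend the second moment argument of Bose and Bush
\cite{bb}, which underlies the Drake-Freeman bound, from vectors to tuples
of vectors. We then show that the result always improves on Proposition
\ref{p-kik}.

Suppose that $B_\delta,\ldots,B_l$ are not all integers. Let $k$ be the
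least index for which $B_k$ is not an integer, and let $\theta$ be the
fractional part of $B_k$. Then $k>\delta$. Put
$$t=k-\delta+1\ge2,\qquad \pi=\prod_{i=0}^{t-1}(1-q^{i-k}).$$
Let $\mathcal{C}$ be an $(m+k,M,\ge2\delta,k)_q$ code in a space $V$, and
let $s=B_k-M$. Give each $k$-dimensional subspace $K$ of $V$ the weight
$$\omega(K)=w-\one_{\mathcal{C}}(K),\qquad w=B_k\Big/\gb{m+k}{k}.$$
For a subspace $X$ of dimension $i\le t$, define
$$e(X)=\sum_{K\supseteq X}\omega(K)
=B_{k-i}-|\{K\in\mathcal{C}:X\subseteq K\}|.$$
Then $e(\{0\})=s$, and $e(X)$ is an integer for $i\ge1$. For $i<t$,
Proposition \ref{p-wxs} applied in $V/X$ gives $e(X)\ge0$. For $i=t$ we
have $e(X)\in\{0,1\}$, and we call $X$ \emph{uncovered} if $e(X)=1$.

\begin{Lemma}\label{l-max}
If $\dim X<t$, then $e(X)\le s$.
\end{Lemma}
\begin{proof}
Summing the weights shows that a subspace $X$ of dimension $i\le t$ lies
in exactly $e(X)\gb{k-i}{t-i}$ uncovered subspaces. It suffices to prove
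$e(X')\le e(X)$ for $X\subset X'$ with $\dim X=i$ and $\dim X'=i+1<t$.
Put $j=t-i$. Among the uncovered subspaces containing $X$, let $\alpha$
contain $X'$ and let $\beta$ not contain $X'$.

An uncovered $Z\supseteq X'$ has $q^{j-1}$ hyperplanes $Y$ that contain
$X$ but not $X'$, and each such $Y$ determines $Z=Y+X'$. This $Y$ lies in
$e(Y)[\delta]$ uncovered subspaces, and $e(Y)$ is a positive integer.
Hence $Y$ lies in at least $[\delta]-1=q[\delta-1]$ uncovered subspaces
not containing $X'$. Each of these has only $[j]$ hyperplanes containing
$X$. Thus $\beta[j]\ge\alpha q^j[\delta-1]$. Since
$[j]+q^j[\delta-1]=[k-i]$, we conclude that
$$e(X)\gb{k-i}{j}=\alpha+\beta\ge\frac{[k-i]}{[j]}\,e(X')\gb{k-i-1}{j-1}
=e(X')\gb{k-i}{j}.$$
\end{proof}

\begin{Lemma}\label{l-int}
If $Z\subseteq V$ is a subspace of codimension at most $t$, then
$\sum_{K\subseteq Z}\omega(K)\in\theta+\mathbb{Z}$.
\end{Lemma}
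\begin{proof}
For $i+j\le t$ let $b(i,j)=w\gb{m+k-i-j}{k-i}$, so that
$b(i,0)=B_{k-i}$. If $Z$ has codimension $j$, the sum in question differs
from $b(0,j)$ by an integer. The $q$-Pascal identity gives
$$b(i,j+1)=b(i,j)-q^{m-j}b(i+1,j)\qquad(i+j<t),$$
where $j<t\le m$. By induction on $j$, the number $b(i,j)$ is an integer
for $i\ge1$, and $b(0,j)\in B_k+\mathbb{Z}$.
\end{proof}

\begin{Theorem}\label{t-gap}
The number $s=B_k-M$ satisfies
\begin{equation}\label{gap}
(1-\pi)s^2+(1+\pi-2\theta)s\ge\theta(1-\theta)q^{tk}.
\end{equation}
In particular, $s>\sqrt{\theta(1-\theta)}\,q^{tk/2}-1$.
\end{Theorem}
\begin{proof}
On $V^t$ consider the function $F=\sum_K\omega(K)\one_{K^t}$. Its value at
$(x_1,\ldots,x_t)$ is $e(\langle x_1,\ldots,x_t\rangle)$. Each $K^t$
contains $\pi q^{tk}$ linearly independent tuples and $(1-\pi)q^{tk}$
dependent ones, and $\sum_K\omega(K)=s$. So $F$ sums to $\pi sq^{tk}$
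over the independent tuples, where $F\in\{0,1\}$. It sums to
$(1-\pi)sq^{tk}$ over the dependent tuples, where $0\le F\le s$ by Lemma
\ref{l-max}. Therefore
$$\sum F^2\le q^{tk}\left(\pi s+(1-\pi)s^2\right).$$

Let $z=\hat F/q^{tk}$. Its value at $(\xi_1,\ldots,\xi_t)$ is the sum of
$\omega(K)$ over all $K\subseteq\bigcap_i\ker\xi_i$. By Lemma
\ref{l-int}, $z-\theta$ is integer valued, so
$$z^2+(1-2\theta)z-\theta(1-\theta)=(z-\theta)(z-\theta+1)\ge0.$$
The mean of $z$ is $F(0)/q^{tk}=s/q^{tk}$, and the mean of $z^2$ is
$q^{-2tk}\sum F^2$. Averaging the last inequality gives (\ref{gap}).
Finally, the left side of (\ref{gap}) is less than $(s+1)^2$.
\end{proof}

\begin{Corollary}\label{c-IV}
{\rm (Johnson type bound IV for constant dimension codes)}\\
Let $\delta$ divide $n-l$, and suppose that $B_\delta,\ldots,B_l$ are not
all integers. With $k$ and $\theta$ as above, let $s^*$ be the least
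nonnegative solution of {\rm(\ref{gap})} in $\theta+\mathbb{Z}$. Then
$$A_q[n,2\delta,l]\le J_k(B_k-s^*)<J_\delta(B_\delta).$$
\end{Corollary}
\begin{proof}
The first inequality follows from Theorem \ref{t-gap} and Proposition
\ref{p-kik}. For the second, put $\lambda=q^k/[k]>1$ and
$s_0=(k-1)\lambda$. Starting from $B_\delta$, Proposition \ref{p-kik}
returns $B_i$ at each index $i<k$. At index $k$ it returns some
$B_k-s_1$. The integer $(s_1-1)[k]$ is not $k$-admissible, so it is at
most $(k-1)q^k-[k]$. Hence $s_1\le s_0$.

For $0\le s\le s_0$, the left side of (\ref{gap}) is at most
$s_0^2+s_0$. On the other hand, $\theta$ is a multiple of $1/[k]$ with
$0<\theta<1$, and $[k]-1\ge2^k-2\ge k(k-1)$ because $k\ge3$. Thus
$$\theta(1-\theta)q^{tk}\ge([k]-1)\lambda^2\ge k(k-1)\lambda^2
=s_0^2+\lambda s_0>s_0^2+s_0.$$
So $s^*>s_0\ge s_1$, and the claim follows from (\ref{mono}).
\end{proof}

At index $k$, the Kiermaier-Kurz bound lies at most $s_0<kq$ below $B_k$.
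Bound IV lies below $B_k$ by an amount of order at least $q^{(t-1)k/2}$.
For example, if $q=2$, $n=10$, $\delta=3$ and $l=4$, then $B_3=73$ and
$B_4=4978.6$. Inequality (\ref{gap}) becomes $46s^2+158.8s\ge15728.64$,
so $s^*=17.6$. Some small cases are listed below.
\begin{center}
\begin{tabular}{lcrrr}
\hline
 & $\theta$ & bound II & Proposition \ref{p-kik} & bound IV\\
\hline
$A_2[10,6,4]$ & $3/5$ & $4978$ & $4977$ & $4961$\\
$A_2[11,4,3]$ & $1/7$ & $99718$ & $99717$ & $99714$\\
$A_2[13,8,5]$ & $20/31$ & $72133$ & $72131$ & $72086$\\
$A_3[10,6,4]$ & $7/10$ & $558741$ & $558739$ & $558579$\\
\hline
\end{tabular}
\end{center}

\section{Concluding Remarks}

We have sharpened the Johnson type bound II, in its best known form, in
two ranges of parameters. Bound III lowers the initial value of the
recursion by an amount exponential in $r$, and in particular gives new
upper bounds for partial spreads. Bound IV shows that a failed
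divisibility condition keeps every code far from the size of a Steiner
structure. Together with \cite{kss}, it implies that for $r=0$ and large
$n$ the Kiermaier-Kurz bound is attained if and only if the divisibility
conditions hold.

We claim no general improvement for $r>\delta/2$, or for $r\ge1$ with
$[r]<\delta$, where $E=0$ is already known. Nor do we claim that the new
bounds are tight. A natural next question is whether
$E\le(1/2-c)q^r$ for an absolute constant $c>0$ when $\delta/r$ is large.

\end{document}
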